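# Exact Conditions for Period-Doubling and a Proof of Intermittency in the Hybrid Rössler Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Rössler system forced by a piecewise constant signal generated by the logistic map. Period-doubling and intermittency have been observed numerically in this model when the unforced system has a linearly stable equilibrium. We show that this hypothesis is not sufficient and find the exact one. The full cascade of stable periodic solutions occurs for some switching step if and only if linear stability holds at both $(a,b,c)$ and $(a,b,c+2a/3)$. For $0<a\le1/\sqrt2$ and large $c$, the model contains an exact copy of the logistic dynamics, for every step and every logistic parameter, except on a fraction of the stability range of sharp order $1/c$. We also prove type I intermittency, with the asymptotic length of the laminar phases, and extend both phenomena along chains of Rössler systems.

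## 1. Introduction and Preliminaries

The Rössler system [1] is one of the simplest chaotic flows. We write it as $X'=R(X)$, where
$$X=(x,y,z),\qquad R(X)=\big(-y-z,\ x+ay,\ b+z(x-c)\big),\qquad a,b,c>0. \tag{1}$$
Its equilibria are the points $(az,-z,z)$ with $kz=b$, where $k=c-az$. The characteristic polynomial at such a point is
$$\chi(s)=(s+k)(s^2-as+1)+z(s-a)=s^3+(k-a)s^2+(1+z-ak)s+k-az .$$
Since $k-az=\pm\sqrt{c^2-4ab}$, only the equilibrium with the plus sign can be linearly stable. By the Routh–Hurwitz test, it is so exactly when

**S$(a,b,c)$:** $\quad c^2>4ab,\quad k>a,\quad b>a(1+k^2-ak),\qquad$ where $k=\tfrac12\big(c+\sqrt{c^2-4ab}\big)$.

This is the stability region found by Barrio et al. [2]. For fixed $a,b$, the admissible values of $k$ form an interval, and hence so do those of $c$. For $a<1$ and $c>2a$, the condition reads $b_1<b<b_2$, where
$$b_1=a(1+k_H^2-ak_H),\qquad b_2=c^2/(4a), \tag{2}$$
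and $k_H$ is the larger root of $(1+a^2)k^2-(c+a^3)k+a^2$.

Two classical routes to chaos are the period-doubling cascade [3] and intermittency [4], in which long, nearly periodic phases alternate with bursts. Fen and Tokmak Fen [5] added a logistic signal to the first equation of (1). Assuming the stability conditions of [2], they simulated the cascade at $(a,b,c)=(0.28,1.43,1.57)$ and intermittency at $(0.47,1.24,1.63)$. They also simulated the extension of both to a second Rössler system. Their results are numerical.

The closest rigorous work is by Akhmet, Fen and Tokmak Fen, who generated chaos with logistic pulses [6, 7] and replicated cascades in driven systems [8, 9]. The replication theorems give sufficient conditions and require a small Lipschitz constant, which the model of [5] does not have. In general, even global exponential stability does not guarantee that a system follows a periodic input [10].

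The present paper gives a necessary and sufficient condition for the cascade (Theorem 1). One of the two triples of [5] satisfies it and the other does not. Theorem 2 treats all switching steps at once, on a parameter set whose complement has optimal order. Theorems 3 and 4 concern extension and intermittency. The perturbation has its full amplitude throughout. Our tools are standard: the contraction argument of [8], averaging [11], contraction metrics [12] and the Hopf normal form [13].

Section 2 sets up the model. Section 3 treats the cascade and its extension, and Section 4 treats intermittency.

## 2. The Model

Let $T>0$, $0<\mu\le4$ and $F(h)=\mu h(1-h)$. For a compact set $K\subset[0,1]$ with $F(K)\subset K$, let $\hat K$ be the space of orbits $d=(d_j)_{j\in\mathbb Z}$ in $K$, with the product topology. The hybrid model of [5] is
$$X'=R(X)+f_d(t)e_1,\qquad f_d(t)=d_j\quad\text{for } jT\le t<(j+1)T. \tag{3}$$
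Solutions are absolutely continuous, and $|\cdot|$ is the maximum norm on $\mathbb R^3$. The state of the hybrid system at time $jT$ is $(X(jT),d_j)$.

A translation of $x$ and $y$ turns $X'=R(X)+g_0$, with constant $g_0=(g_1,g_2,g_3)$, into the Rössler system with parameters
$$(a,\ b+g_3,\ c+ag_1+g_2). \tag{4}$$

Let $\mu_1=3,\ \mu_2=1+\sqrt6,\dots$ be the period-doubling values of $F$, with limit $\mu_\infty=3.5699\ldots$. We use two standard facts [14].

**(L1)** For $\mu<\mu_\infty$, the orbit of $1/2$ converges to a cycle $O_\mu$ that depends continuously on $\mu$. Its period is $1$ for $\mu\le3$ and $2^j$ for $\mu_j<\mu\le\mu_{j+1}$.

**(L2)** For each $n$ there is $\mu_n^*>\mu_\infty$ with the following property. For $\mu_{n+1}\le\mu\le\mu_n^*$, there are $2^n$ closed intervals with disjoint interiors, one containing $1/2$, that $F$ maps cyclically into one another. Their union $K_{\mu,n}$ absorbs all but countably many orbits, and $F$ has positive entropy on it if $\mu>\mu_\infty$.

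**Definition 1.** A translation-invariant family of uniformly bounded measurable forcings $g:\mathbb R\to\mathbb R^3$ is *tracked* if each $g$ can be assigned a solution $X_g$ of $X'=R(X)+g(t)$ on $\mathbb R$ as follows. The $X_g$ are uniformly bounded, the assignment commutes with translations, and for some $C,\sigma>0$:

- **(T1)** $|X_g(t)-X_{\tilde g}(t)|\le C\int_0^\infty e^{-\sigma s}|g-\tilde g|(t-s)\,ds$;
- **(T2)** the variational equation along $X_g$ has propagator bounded by $Ce^{-\sigma(t-s)}$ for $t\ge s$.

The model *reproduces* $K$ if the forcings $f_de_1$, $d\in\hat K$, lie in one tracked family. We then write $X_d$ for the assigned solutions.

By (T2), each $X_d$ is uniformly exponentially stable. The next lemma shows that these solutions form an exact copy of the logistic dynamics.

**Lemma 1.** *Suppose that the model reproduces $K$.*

*(a) The map $d\mapsto X_d$ is a homeomorphism onto its image, for uniform convergence on compact intervals. It conjugates the shift to translation by $T$, which therefore has the same topological entropy as $F|_K$.*

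*(b) If $d$ has least period $p\ge2$, then $X_d$ has least period $pT$.*

**Proof.** Continuity follows from (T1). Integrating (3) over one step gives
$$|d_j-\tilde d_j|\le C_T\max_{jT\le t\le(j+1)T}|X_d(t)-X_{\tilde d}(t)|. \tag{5}$$
Thus the map is injective, and compactness gives (a). By (3), any period of $X_d$ is a period of $f_d$. It permutes the jumps of $f_d$, so it is a multiple of $T$. This gives (b). ∎

**Lemma 2.** *Let $P$ be a linearly stable equilibrium of $R+g_0$, with Jacobian $J$, and put $\kappa=\max_i\int_0^\infty|(e^{sJ}e_3)_i|\,ds$. If $4\kappa r<1$, then the forcings with any fixed uniform bound that satisfy*
$$\sup_t\Big|\int_0^\infty e^{sJ}\big(g(t-s)-g_0\big)\,ds\Big|\le r \tag{6}$$
*are tracked, with $|X_g-P|\le2r$. For $2r\le\rho<1/(2\kappa)$, no other solution on $\mathbb R$ stays within $\rho$ of $P$.*

**Proof.** For $Y=X-P$, the equation is $Y'=JY+Y_1Y_3e_3+g-g_0$. The associated integral operator preserves the ball $\|Y\|_\infty\le2r$, since $r+4\kappa r^2<2r$. It contracts this ball by the factor $4\kappa r$.

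Consider $Z'=JZ+\psi(t,Z)e_3$, where $\psi$ is linear in $Z$ and $|\psi|\le2\rho|Z|$. Choose $\sigma>0$ so that $\|e^{tJ}\|\le C_0e^{-\sigma t}$ and $2\rho\kappa_\sigma<1$, where $\kappa_\sigma$ is $\kappa$ with the weight $e^{\sigma s}$ inserted. Then $M(t)=\max_{s\le t'\le t}e^{\sigma(t'-s)}|Z(t')|$ satisfies
$$M(t)\le C_0|Z(s)|+2\rho\kappa_\sigma M(t).$$
Hence the propagator decays exponentially.

The variational equation has this form. So does the equation for the difference of two solutions in the $\rho$-ball, with the added term $g-\tilde g$. This yields (T2), (T1) and uniqueness. ∎

**Lemma 3.** *Suppose that S$(a,b,c+am)$ holds for all $m$ in a compact set $\mathcal M\subset[0,1]$, and let $r>0$. There is $\varepsilon>0$, and for each $N$ there is $T_0>0$, with the following property. If $T\le T_0$, $m\in\mathcal M$, and a sequence in $[0,1]$ satisfies*
$$\Big|\sum_{i=j}^{j+l-1}(d_i-m)\Big|\le\varepsilon l+N\qquad\text{for all } j\in\mathbb Z,\ l\ge1, \tag{7}$$
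*then $f_de_1$ satisfies (6) with $g_0=me_1$.*

**Proof.** The function $I(s)=\int_0^s(f_d(t-s')-m)\,ds'$ obeys $|I(s)|\le\varepsilon s+(N+2)T$. After integration by parts, the integral in (6) becomes $-\int_0^\infty Je^{sJ}e_1I(s)\,ds$. This is $O(\varepsilon+(N+2)T)$, uniformly on $\mathcal M$. ∎

## 3. Period-Doubling Cascade and its Extension

The number $2/3$ in our criterion comes from the following bound, which holds along the entire cascade.

**Lemma 4.** *Let $0<\mu\le3.57$, and let $m$ be a limit point of the averages of the orbit of $1/2$. Then $0\le m\le2/3$. If $\mu\ge3$, then also $m\ge0.63$.*

**Proof.** For $\mu\le\mu_2$, the mean of $O_\mu$ is $0$, $1-1/\mu$ or $(\mu+1)/(2\mu)$, and the claims are immediate.

Let $\mu\ge\mu_2$. In the coordinate $u=\mu(h-\frac12)$, the map is $u\mapsto\Gamma-u^2$, where $\Gamma=\mu(\mu-2)/4\in[1.25,1.402]$. Define $L=[\Gamma-\Gamma^2,u_1]$ and $H=[u_2,\Gamma]$ by the following table.

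| range of $\Gamma$ | $u_1$ | $u_2$ | length of $L$ | $u_2-u_1$ | $(\mu-3)/3$ |
|---|---|---|---|---|---|
| $[1.25,\,1.375]$ | $0.146$ | $1.109$ | $\le0.662$ | $0.963$ | $>0.149$ |
| $[1.375,\,1.402]$ | $0.2263$ | $1.0843$ | $\le0.79$ | $0.858$ | $>0.183$ |

The function $\Gamma-(\Gamma-\Gamma^2)^2$ is concave here, and it is at least $u_2$ at both ends of each range. Since $u_1<\Gamma^2-\Gamma$, the map sends $L$ into $H$. Since $\Gamma-u_2^2\le u_1$, it sends $H$ into $L$. The orbit of $0\in L$ therefore alternates between the two intervals.

Pass to a subsequence along which the even and odd terms have limiting means $\alpha,\beta$ and variances $V_L,V_H$. Then $\beta=\Gamma-\alpha^2-V_L$ and $\alpha=\Gamma-\beta^2-V_H$. Subtracting, we get
$$\alpha+\beta-1=\frac{V_L-V_H}{\beta-\alpha},\qquad m=\frac12+\frac{\alpha+\beta}{2\mu}.$$
A variance is at most a quarter of the squared length of the supporting interval. Hence $\alpha+\beta-1<0.114$ in the first case and $\alpha+\beta-1<0.182$ in the second. In both cases $\alpha+\beta<\mu/3$, that is, $m<2/3$.

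The length of $H$ is at most $0.318$. Thus $\alpha+\beta>0.97$ and $m>0.63$. ∎

**Theorem 1.** *For $a,b,c>0$, the following are equivalent.*

*(i) There is $T>0$ such that, for every $\mu\in(0,\mu_\infty)$, system (3) driven by $O_\mu$ has a periodic solution with all Floquet multipliers in the open unit disc.*

*(ii) There are $n$, $T_0>0$ and $\mu^*>\mu_\infty$ such that, for every $T\le T_0$, the model reproduces $O_\mu$ for $\mu<\mu_\infty$ and $K_{\mu,n}$ for $\mu_\infty\le\mu\le\mu^*$.*

*(iii) Both S$(a,b,c)$ and S$(a,b,c+2a/3)$ hold.*

*In this case, for $T\le T_0$ and $\mu_j<\mu<\mu_{j+1}$, the hybrid system has an attracting solution of least period $2^jT$. These solutions form a continuous family that doubles its period exactly at the values $\mu_j$. For $\mu_\infty<\mu\le\mu^*$, the model has a compact translation-invariant family of solutions with positive entropy.*

**Proof.** *(i)⇒(iii).* The input is the constant $0$ for $\mu\le1$ and the constant $2/3$ for $\mu=3$. A nonconstant periodic solution of an autonomous system has the multiplier $1$. The solution in (i) is therefore a linearly stable equilibrium, and (4) gives (iii).

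*(iii)⇒(ii).* By the interval property, S$(a,b,c+am)$ holds for all $m\in[0,2/3]$. Choose $r$ with $4\kappa r<1$ for all these $m$, and take $\varepsilon$ from Lemma 3. Fix $n$ with $2^{-n}\le\varepsilon$, and put $N=2^n$ and $\mu^*=\min(\mu_n^*,3.57)$. For each $\mu\le\mu^*$, let $m\in[0,2/3]$ be as in Lemma 4.

If $\mu\le\mu_{n+1}$, then $O_\mu$ has mean $m$ and period dividing $2^n$, so (7) holds.

Otherwise $O_\mu\subset K_{\mu,n}$ whenever $\mu<\mu_\infty$, and it suffices to consider orbits in $K_{\mu,n}$. Any $2^n$ consecutive terms of such an orbit visit each of the $2^n$ intervals once. The total length of these intervals is at most $1$. All such block sums therefore lie in one closed interval of length at most $1$. That interval contains $2^nm$, because the critical orbit lies in $K_{\mu,n}$. Again (7) holds.

Lemmas 2 and 3 now give (ii), with $T_0$ independent of $\mu$.

*(ii)⇒(i)* follows from (T2).

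The time-$T$ map of the hybrid system is triangular. Its multipliers over a cycle are the logistic multiplier and three Floquet multipliers inside the unit disc. By the implicit function theorem, its nearby cycles of the same or twice the period correspond smoothly and bijectively to those of $F$. The mean of $O_\mu$ is continuous in $\mu$, so the uniqueness in Lemma 2 identifies these local continuations with our solutions. Lemma 1 and (L2) give the remaining assertions. ∎

The same proof applies when the signal enters the second or the third equation. By (4), the exact conditions are then S$(a,b,c+m)$ and S$(a,b+m,c)$, respectively, for all $m\in[0,2/3]$.

The obstruction in Theorem 1 also affects the higher periods.

**Proposition 1.** *Let $\mathcal M\subset[0,1]$ be compact. Suppose that, for $m\in\mathcal M$, every equilibrium of $R+me_1$ has an eigenvalue with positive real part. Fix $p$. For small $T$, if $d$ is $p$-periodic with mean in $\mathcal M$, then every $pT$-periodic solution of (3) is unstable.*

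**Proof.** A periodic solution has no zero of $z$, since $z'=b>0$ at any such zero. Average the first two equations, and the third divided by $z$. This gives
$$\bar x=-a\bar y,\qquad \bar y+\bar z=m,\qquad a\bar z+\overline{b/z}=c+am .$$
Thus $z>0$, and $\bar x,\bar y,\bar z$ are bounded. The oscillation of $(x,y)$ is at most $CpT(\max|(x,y)|+1+\bar z)$. For small $T$, the pair $(x,y)$ is therefore bounded and has oscillation $O(T)$. Then $|z'|\le b+Cz$ gives the same for $z$.

As $T\to0$, any sequence of such solutions has a subsequence converging to an equilibrium of some $R+me_1$, $m\in\mathcal M$. If $J$ is the Jacobian there, the monodromy matrices are $I+pT(J+o(1))$. They eventually have an eigenvalue outside the unit disc. ∎

**The triples of [5].** Let $k$ be computed for $(a,b,c+am)$.

- For $(0.28,1.43,1.57)$ and $0\le m\le2/3$, we have $1.249<k<1.49$, and so $a(1+k^2-ak)<0.79<b$. Theorem 1 proves the entire cascade and the onset of chaos for all small $T$.
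- For $(0.47,1.24,1.63)$ and $0\le m\le0.544$, we have $1.1<k<1.5$, and S holds. For $m\ge0.61$, however, $k>1.537$ and $a(1+k^2-ak)>1.2407>b$. Thus the cascade fails for every $T$, although the hypothesis of [5] holds. By Lemma 4 and Proposition 1, for each $j$ and small $T$, the cycle $O_\mu$ yields no stable $2^jT$-periodic solution for any $\mu\in(\mu_j,\mu_{j+1}]$.

We now remove the restrictions on $T$ and $\mu$.

**Theorem 2.** *Let $0<a\le1/\sqrt2$. There is $C=C(a)$ such that the following hold for $c\ge C$.*

*(i) If $b_1+Cc\le b\le b_2-Cc$, then the family of all forcings $fe_1$, with $f:\mathbb R\to[0,1]$ measurable, is tracked. In particular, the model reproduces $[0,1]$ for every $T>0$ and every $\mu\in(0,4]$.*

*(ii) If $b_1<b\le b_1+c/C$, then statement (i) of Theorem 1 fails.*

*For $1/\sqrt2<a<1$, the same holds with the lower bound $b_1+Cc^{3/2}$ in (i).*

The length $b_2-b_1$ is of order $c^2$. For $a\le1/\sqrt2$, the exceptional fraction of the stability range is therefore of exact order $1/c$.

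**Proof.** As $c\to\infty$, we have $k_H=c/(1+a^2)+O(1)$ and $dk_H/dc\to1/(1+a^2)$. By (2),
$$b_1(c+2a/3)-b_1(c)\sim\frac{4a^2c}{3(1+a^2)^2}.$$
Theorem 1 now gives (ii).

For (i), let $\theta=z/k\in(0,1/a)$ at the stable equilibrium $P$ of $R$. Then
$$c=k(1+a\theta),\qquad b=\frac{c^2\theta}{(1+a\theta)^2},\qquad b_2-b=\frac{k^2(1-a\theta)^2}{4a}.$$
Also $0<\partial b/\partial\theta\le c^2$ at fixed $c$, and $b=b_1$ corresponds to $\theta=a+O(1/c)$. It therefore suffices to prove tracking in the following two cases, for suitable constants depending on $a$.

*Case 1: $a<1$, $\delta:=\min(\theta-a,\,1-a\theta)>0$ and $c\delta^2\ge C_0$.*

The vectors $(sI-J)^{-1}e_1$ and $(sI-J)^{-1}e_3$ are
$$\frac{\big((s-a)(s+k),\ s+k,\ z(s-a)\big)}{\chi(s)},\qquad\frac{\big(a-s,\ -1,\ s^2-as+1\big)}{\chi(s)}. \tag{8}$$
The equation $\chi(-\nu)=0$ reads $(k-\nu)\big(\nu+\frac1{\nu+a}\big)=\theta k$. For $k\ge4\theta$, it has a root in $(k/2,k)$, and this root satisfies $k-\nu=\theta+O(1/k)$. Hence $\chi=(s+\nu)q$, where
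$$q=s^2+2\gamma s+\Omega^2,\qquad2\gamma=\theta-a+O(1/k),\qquad\Omega^2=(k/\nu)(1-a\theta).$$

Let $\|\cdot\|$ denote the total variation of the inverse Laplace transform. This norm is submultiplicative, with $\|1/(s+\nu)\|=1/\nu$ and $\|(s+k)/(s+\nu)\|=k/\nu$.

The kernel of $1/q$ is bounded by $1/\Omega$. If $\gamma\ge\Omega$, it is positive with a single maximum. Otherwise its successive arches shrink by the factor $\exp(-\pi\gamma/\sqrt{\Omega^2-\gamma^2})$. Summing over the arches gives, in either case,
$$\|1/q\|\le\Omega^{-2}+(\gamma\Omega)^{-1},\qquad\|s/q\|\le2\Omega^{-1}+\gamma^{-1}.$$
Since $a(\theta-a)+(1-a\theta)=1-a^2$, the numbers $\gamma$ and $\Omega$ cannot both be small. Both norms are therefore $O(1/\delta)$.

By (8), Lemma 2 with $g_0=0$ has $r=O(1/\delta)$ and $\kappa=O(1/(c\delta))$. Thus $4\kappa r<1$ if $C_0$ is large.

*Case 2: $a\le1/\sqrt2$ and $C_0/c\le\theta-a\le\theta_0$, with $\theta_0$ small.*

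Put $\varepsilon=1/k$. Let $(\xi_1,\xi_2)$ be $\varepsilon$ times the deviation of $(x,y)$ from its value at $P$, and let $w=\varepsilon z(t)-\theta/(1-\xi_1)$. The system becomes
$$\xi_1'=-\xi_2-\frac{\theta\xi_1}{1-\xi_1}+\varepsilon f-w,\qquad\xi_2'=\xi_1+a\xi_2,\qquad w'=-\frac{1-\xi_1}{\varepsilon}\,w-\frac{\theta\xi_1'}{(1-\xi_1)^2}.$$
Without the term $\varepsilon f-w$, the planar system has a Hopf point at $\theta=a$. Its normal form coordinate $A\in\mathbb C$ [13] depends smoothly on $\theta$, does not involve $\varepsilon$, and gives
$$A'=\lambda A-\ell|A|^2A+E(A)+(\varepsilon f-w)B(A).$$
Here $\operatorname{Re}\lambda=-(\theta-a)/2$, the functions $B$ and $E$ are smooth, $E=O(|A|^4)$ and $DE=O(|A|^3)$.

We compute $\ell$ at $\theta=a$. Put $\omega=\sqrt{1-a^2}$ and $\tau=a/\omega\le1$. The nonlinearity is $-a(\xi_1^2+\xi_1^3+\cdots)$ and enters only the first equation. The transfer function from $\xi_1^2+\xi_1^3$ to $\xi_1$ is $G(s)=-a(s-a)/(s^2+\omega^2)$. Normalize the critical eigenvector to have first component $1$. The standard formula for the cubic coefficient [13] then reads
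$$-\ell=\operatorname{Res}_{i\omega}G\cdot\big(3+4G(0)+2G(2i\omega)\big).$$
The residue is $-\frac a2(1+i\tau)$, while $G(0)=\tau^2$ and $G(2i\omega)=(2i\tau-\tau^2)/3$. Thus
$$\ell=\frac a2\Big(3+2\tau^2+\frac{i\tau(13+10\tau^2)}3\Big).$$
For $\tau\le1$, we get $|\operatorname{Im}\ell|\le\frac53\operatorname{Re}\ell<\sqrt3\operatorname{Re}\ell$, and so $|\ell|<2\operatorname{Re}\ell$. This inequality persists for small $\theta_0$. (The threshold $\sqrt3$ is familiar from periodically forced Hopf bifurcation [15].)

The derivative of $-\ell|A|^2A$ is the map $v\mapsto-2\ell|A|^2v-\ell A^2\bar v$. Its logarithmic norm is at most $-(2\operatorname{Re}\ell-|\ell|)|A|^2$. We can therefore fix a small $\rho$ such that, on $|A|\le\rho$:

- $|\xi_1|\le1/2$;
- the derivative of $-\ell|A|^2A+E$ has nonpositive logarithmic norm;
- the radial component of $-\ell|A|^2A+E$ is at most $-\frac12\operatorname{Re}\ell\,|A|^3$.

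For a large fixed $M$ and all small $\varepsilon$, the convex set $\mathcal D=\{|A|\le\rho,\ |w|\le M\varepsilon\}$ is forward invariant. Indeed, $|w|'\le-M/2+O(1)<0$ on $|w|=M\varepsilon$, and $|A|'\le-\frac12\operatorname{Re}\ell\,\rho^3+O(\varepsilon)<0$ on $|A|=\rho$.

Let $\Delta$ denote either a variation or the difference of two solutions in $\mathcal D$. With $C_1$ independent of $\varepsilon$,
$$|\Delta A|'\le(\operatorname{Re}\lambda+C_1\varepsilon)|\Delta A|+C_1|\Delta w|+C_1|\Delta f|,$$
$$|\Delta w|'\le-\frac{|\Delta w|}{4\varepsilon}+C_1|\Delta A|+C_1|\Delta f|.$$
Hence $V=|\Delta A|+8C_1\varepsilon|\Delta w|$ satisfies $V'\le-\sigma V+2C_1|\Delta f|$, where
$$\sigma=\min\Big\{\frac{\theta-a}2-(C_1+8C_1^2)\varepsilon,\ \frac1{8\varepsilon}\Big\}.$$
Since $\varepsilon\le2/c$, this number is positive for large $C_0$. Letting the initial time tend to $-\infty$, we obtain for each $f$ a unique solution on $\mathbb R$ that stays in $\mathcal D$. The inequality for $V$ gives (T1) and (T2). ∎

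**An explicit example.** Take $(a,b,c)=(0.1,252,14.05)$ and $g_0=\frac12e_1$. Then $k=12$, $z=21$ and $\chi=(s+9.9)(s+1)^2$. Here $\|1/q\|=1$ and $\|s/q\|=2/e<0.736$. By (8), we may take
$$r=\frac{21\cdot0.836}{2\cdot9.9}<0.887,\qquad\kappa\le\frac{1+2.1\cdot0.736}{9.9}<0.258.$$
Thus $4\kappa r<1$, and the conclusion of Theorem 2(i) holds for this triple.

Next, consider a chain of Rössler fields $R_i$ with invertible coupling matrices $\Lambda_i$:
$$U_0=X,\qquad U_i'=R_i(U_i)+\Lambda_iU_{i-1},\qquad1\le i\le I. \tag{9}$$
We call the chain *stable at $m$* if it has a linearly stable equilibrium when $f\equiv m$.

**Theorem 3.** *(i) The chain has property (i) of Theorem 1 if and only if it is stable at every $m\in[0,2/3]$. In that case all conclusions of Theorem 1 hold for the chain, whatever the size of the couplings.*

*(ii) In the setting of Theorem 2(i), suppose that each $R_i$ satisfies S and that the $\Lambda_i$ are small enough. Then the chain reproduces $[0,1]$ for all $T$ and $\mu$.*

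*In both cases, Lemma 1 holds for each single unit $U_i$.*

**Proof.** Necessity in (i) follows as in Theorem 1. The Jacobian is block triangular. A stable equilibrium $(P_0,\dots,P_I)$ therefore consists of the stable equilibria of the successive units, and it is unique and continuous in $m$.

Choose $r_I,\dots,r_0$, in this order, small enough for Lemma 2 and uniformly in $m$. Require also that $|U_{i-1}-P_{i-1}|\le2r_{i-1}$ imply (6) for the $i$th unit, with $r=r_i$ and $g_0=\Lambda_iP_{i-1}$. Run the proof of Theorem 1 with $r=r_0$, and apply Lemma 2 successively. For (ii), apply Lemma 2 successively with $g_0=0$. Properties (T1) and (T2) pass to the triangular system.

Finally, suppose that the $i$th units of two such solutions are $\eta$-close throughout a step. By (9), the integrals of $U_{i-1}-\tilde U_{i-1}$ over all subintervals of that step are $O(\eta)$. This difference is uniformly Lipschitz, so it is $O(\sqrt\eta)$. Descending the chain and using (5), we find that $|d_j-\tilde d_j|\to0$ as $\eta\to0$. This replaces (5) in the proof of Lemma 1. ∎

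The response used in [5] has parameters $(0.62,1.29,1.86)$ and $\Lambda_1=\operatorname{diag}(0.005,0.009,0.007)$. At all the stable drive equilibria checked above for the triples of [5],
$$0<x<0.6,\qquad-1.15<y<0,\qquad0<z<1.15.$$
By (4), the effective response parameters satisfy $1.29<b<1.299$ and $1.849<c<1.862$. Then $c^2>4ab$, $0.92<k<1.19$ and $a(1+k^2-ak)<1.05<b$. So Theorem 3(i) applies to the first triple with exactly this coupling.

## 4. Intermittency Route to Chaos

We recall the classical description of the $3$-cycles of $u\mapsto\Gamma-u^2$. They are the root sets of
$$u^3-su^2+(s-1-\Gamma)u+1-\Gamma(1-s),\qquad\text{where } s^2-s+2=\Gamma,$$
and their multipliers are $8-8\Gamma(1-s)$. The two cycles merge at $\mu_c=1+\sqrt8$, where $s=1/2$. The merged cycle $h_0\approx0.514$, $h_1\approx0.956$, $h_2\approx0.160$ has mean
$$m_3=\frac12+\frac1{6\mu_c}<0.544 .$$
Since $4\Gamma-7=\mu^2-2\mu-7$, the multipliers for $\mu>\mu_c$ are
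$$1\pm14\cdot2^{1/4}\sqrt{\mu-\mu_c}+O(\mu-\mu_c). \tag{10}$$

Let $\Phi$ be the $3T$-periodic solution assigned to the merged cycle. An *$\eta$-laminar phase* of a solution $X$ is a maximal interval on which $|X(t)-\Phi(t-jT)|\le\eta$ for one fixed $j$. Put
$$L(\mu)=\frac{3\pi T}{7\cdot2^{1/4}\sqrt{\mu_c-\mu}}.$$
The square-root law for the map itself is due to [4, 16]. We prove it for the solutions of (3).

**Theorem 4.** *Assume either*

*(A) the conclusion of Theorem 2(i), with $T>0$ arbitrary, or*

*(B) S$(a,b,c+am_3)$, with $T$ sufficiently small.*

*For all $\mu<\mu_c$ close to $\mu_c$, the model reproduces a compact set $K$, equal to $[0,1]$ in case (A). For each small $\eta>0$, the following hold as $\mu\uparrow\mu_c$.*

*(i) No $\eta$-laminar phase of any $X_d$, $d\in\hat K$, is longer than $(1+o(1))L(\mu)$.*

*(ii) The set $\hat K$ contains a subsystem of positive entropy along whose solutions $\eta$-laminar phases of length $(1+o(1))L(\mu)$ recur forever. The gaps between these phases have length bounded independently of $\mu$.*

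*The same holds for each unit of (9), under the hypotheses of Theorem 3(ii) in case (A), and if the chain is stable at $m_3$ in case (B).*

**Proof.** *The passage time.* Put $Q=F^3$ and $\epsilon=\mu_c-\mu$. At $\mu_c$, the polynomial $Q(h)-h$ has simple zeros at $0$ and $h^*=1-1/\mu_c$, and double zeros at the $h_i$. It is nonnegative on $(0,h^*)$. Therefore
$$D(y):=Q(h_0+y)-h_0-y=\alpha\epsilon+\beta y^2+O(|y|^3+|\epsilon y|+\epsilon^2),\qquad\beta>0.$$
Comparison with (10) gives $\alpha\beta=49\sqrt2$. Fix $W=[h_0-\eta_0,h_0+\eta_0]$ so small that, for small $\epsilon>0$, the map $Q$ is increasing on $W$ and $D>0$ there.

Fix $\eta'<\eta_0$. An orbit crossing $W$ makes a bounded number of steps in $|y|>\eta'$. In $|y|\le\eta'$, each step contributes $1+O(\eta')$ to $\int dy/D$, and $D=(1+O(\eta'))(\alpha\epsilon+\beta y^2)$. Let $\epsilon\to0$ and then $\eta'\to0$. The number of iterates of $Q$ in a crossing is
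$$(1+o(1))\frac{\pi}{\sqrt{\alpha\beta\epsilon}}=(1+o(1))\frac{L(\mu)}{3T}. \tag{11}$$

*The bursts.* First take $\mu=\mu_c$, and put $I_1=[h_2,h_0]$ and $I_2=[h_0,h_1]$. Then $F(I_1)\supset I_2$ and $F(I_2)=I_1\cup I_2$. Also $F^2([h_0,h^*])=[h_2,h^*]$, so some $h'\in(h_0,h^*)$ has $Q(h')=h_1$. Since $Q(h)>h$ on $(h_0,h']$, an iterate of $[h_0,h_0+\eta_0]$ covers $[h_0,h']$, and a later one covers $I_2$.

The paths $I_2\to I_1\to I_2$ and $I_2\to I_2\to I_2$ now provide an integer $N_0$ and disjoint closed intervals $E_0,E_1\subset(h_0,h_0+\eta_0)$ with the following property. The map $F^{N_0}$ sends the endpoints of each $E_i$ strictly to opposite sides of $W$. Hence $F^{N_0}(E_i)\supset W$ for all nearby $\mu$.

For small $\epsilon>0$, pull $\min(E_0\cup E_1)$ back by $Q|_W$ until it enters $[h_0-\eta_0,Q(h_0-\eta_0))$. The number $n$ of steps satisfies (11). The intervals $W_i=(Q|_W)^{-n}E_i$ are disjoint subsets of $W$, and
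$$F^p(W_i)\supset W_0\cup W_1,\qquad p=3n+N_0.$$
Every two-sided itinerary in $W_0,W_1$ is thus realized by an orbit of $F^p$. Let $K'$ be the union of the $F$-orbits of the points whose $F^p$-orbits stay in $W_0\cup W_1$. This set is compact, and $F$ has entropy at least $(\log2)/p$ on it.

Fix any tolerance. For small $\epsilon$, each block of $p$ terms of such an orbit follows the merged cycle within that tolerance, except for a bounded number of terms at its ends. The bound is independent of $\mu$. Since $p\to\infty$, inequality (7) holds with $m=m_3$, with any prescribed $\varepsilon$, and with $N$ independent of $\mu$.

In case (B), take $K=K'$. Lemmas 2 and 3 place its forcings, and the forcing of $\Phi$, in one tracked family for $T\le T_0$, with $T_0$ independent of $\mu$. In case (A), all forcings are tracked.

*The laminar phases.* During an $\eta$-laminar phase, the estimate (5), applied to $X_d$ and a translate of $\Phi$, keeps every third term of $d$ in $W$. Then (11) gives (i).

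Now let $d$ be one of the orbits constructed above, and choose a tolerance small compared with $\eta$. By (T1), the solution $X_d$ is $\eta$-close to a translate of $\Phi$ throughout each block, apart from a bounded time. By (i), the laminar phases in consecutive blocks cannot merge. This proves (ii).

For the chain, apply Lemma 2 successively as in Theorem 3, and use the last paragraph of that proof in place of (5). ∎

The inequalities checked in Section 3 show that case (B) applies to both triples of [5], and to their extension by the response system used there. Conversely, suppose that every equilibrium of $R+m_3e_1$ has an eigenvalue with positive real part. Then Proposition 1 excludes a stable $3T$-periodic laminar state for small $T$.

## Conclusion

Linear stability of the unforced Rössler system does not decide whether the hybrid model has a period-doubling cascade. For the cascade to occur at some switching step, it is necessary and sufficient that stability survive the shift $c\mapsto c+2a/3$. For $a\le1/\sqrt2$ and large $c$, the whole logistic family is reproduced at every step, outside a fraction of the stability range of optimal order. Intermittency occurs with an explicit laminar length, and both phenomena pass along chains of any finite length.

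For the two triples of [5], our existence results require small $T$. We have not evaluated $T_0$, so the particular steps $T=4$ and $T=1.4$ simulated there are not covered. In case (B) of Theorem 4, intermittency is proved on a horseshoe of logistic orbits, and not for almost every initial value.
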